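# How fast does a quantum Markov chain reach its attractor?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novotný, Alber and Jex proved that the iterates of a quantum operation on $\mathbb C^d$ converge to a diagonalizable dynamics on its attractor space. The known general bounds on the convergence time are at least quadratic in $d$. We prove a bound that is linear in the transient dimension, with the optimal leading constant, and quadratic only in the size of the largest irreducible block. We also show that the quadratic term is necessary up to a logarithm. There are random unitary channels whose nontrivial eigenvalues all vanish, but which need order $d^2/\log d$ steps to come within constant distance of equilibrium. A classical chain on $d$ states with vanishing nontrivial eigenvalues is at equilibrium after $d-1$ steps.

## 1. Introduction

Let $\Phi(X)=\sum_jK_jXK_j^*$ be a quantum operation on $M_d$, so $\sum_jK_j^*K_j\le I$. Let $\Pi$ be its spectral projection for the eigenvalues of modulus one. The range of $\Pi$ is the *attractor space*. Novotný, Alber and Jex [1, Theorem III.2] proved that $\Phi$ is diagonalizable on this space and that
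$$\Phi^n(X)-\Phi^n\Pi(X)\to0,\qquad \Phi^n\Pi(X)=\sum_{|\lambda|=1}\sum_i\lambda^nX_{\lambda,i}\operatorname{tr}\big((X^{\lambda,i})^*X\big).$$
Here the $X_{\lambda,i}$ are eigenvectors and the $X^{\lambda,i}$ are their duals. They described both explicitly when $\Phi(\rho)\le\rho$ for some $\rho>0$.

We study the time this convergence takes. Put
$$\operatorname{err}(n)=\|\Phi^n-\Phi^n\Pi\|_\diamond,\qquad t_\varepsilon=\min\{n:\operatorname{err}(n)\le\varepsilon\},$$
where $\|\Psi\|_\diamond$ is the norm of $\Psi\otimes\mathrm{id}_{M_d}$ for the trace norm. Since $\|\Phi\|_\diamond\le1$, the error is non-increasing. Since $\Pi$ is a limit point of $(\Phi^n)$, we also have $\|\Pi\|_\diamond\le1$.

Throughout, $\mu\in[0,1)$ bounds the moduli of the eigenvalues of $\Phi$ in the open unit disc, and $\gamma=1-\mu$.

### Previous results

The structure of the attractor is now well understood, also without a faithful state; see Albert [2] and the review [3]. On the convergence time, the best results I know are the following.

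* **General upper bounds.** Szehr, Reeb and Wolf [4] bound $\operatorname{err}(n)$ through the minimal polynomial of $\Phi$, whose degree can be $d^2$. Singh and Datta [5] use this to obtain convergence after order $d^2\ln d$ steps at fixed $\mu$. Arguments of this type can be sharpened to give order $d^2/\gamma$ (see Lemma 3.1). They use only that $\Phi$ is a contraction on a space of dimension $d^2$.
* **Detailed balance.** A primitive channel in detailed balance with a state $\rho$ mixes in time $O(\gamma^{-1}\log\|\rho^{-1}\|)$ [6].
* **Classical chains.** Jerison [7] gave chains on $d$ states with mixing time of order $d/\gamma$, and an upper bound matching this up to a factor $\log(1/\gamma)$. See also Mehta and Schulman [8].
* **Exact convergence.** Ahlbrecht, Richter and Werner [9] showed that a channel can need $d^2-1$ steps to become *exactly* the completely depolarizing channel. Their examples are perturbations of that channel, and their lower bound on the distance from it concerns one step. For a limit state of rank $r$, Bhat, Hillier, Mallick and Vijaya Kumar [10] found the maximal number of steps to be $(d-r)+r^2-1$. Both results concern $\mu=0$.
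* **One Kraus operator.** Here the problem is to bound the powers of a Hilbert space contraction by its spectral radius. This was solved by Pták and Young [11].

I know of no earlier general bound linear in the transient dimension for $\mu>0$, and of no earlier example in which $\gamma\,t_{1/2}$ is superlinear in $d$.

### New results

Let $R\subseteq\mathbb C^d$ be the span of the supports of all stationary states. Define

* $q=d-\dim R$, the *transient dimension*;
* $b$, the largest rank of an extreme point of the set of stationary states, with $b=0$ if there are none.

**Theorem A.** For every quantum operation and every $0<\varepsilon<1$, with $\Lambda=\ln(8/\varepsilon)$,
$$t_\varepsilon\le\frac{(1+\sqrt\mu)^2\,q+8\sqrt{q\Lambda}+6b^2+6\ln d+7\Lambda}{1-\mu}.$$

For example, a channel that prepares a pure state, or cools into a decoherence-free subspace, has $b=1$. It converges in $O(d/\gamma)$ steps instead of $O(d^2/\gamma)$. The main ingredient is the following inequality, which needs only positivity.

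**Theorem B.** Let $T:M_q\to M_q$ be a positive linear map with $T(I)\le I$ and spectral radius at most $s^2$, where $0\le s<1$. Then
$$\sum_{n\ge0}T^n(I)\le q\,\frac{1+s}{1-s}\,I.\tag{1}$$
Moreover, for $\ell>0$,
$$\|T^n(I)\|\le e^{-\ell}\quad\text{whenever}\quad (n+1)(1-s)\ge(1+s)q+\sqrt{8q\ell}+\ell.\tag{2}$$

Next, the exponent of $b$ in Theorem A cannot be lowered. A *random unitary* channel is a convex combination of maps $\operatorname{Ad}_V:X\mapsto VXV^*$ with $V$ unitary.

**Theorem C.** For every $d\ge400$ and $\mu\in[0,1)$ there is a random unitary channel $\Phi$ on $M_d$ with the following properties.

1. The eigenvalue $1$ is simple, and the other $d^2-1$ eigenvalues all equal $\mu$.
2. There are states $\rho_0,\rho_1$ such that for all $n$,
$$\tfrac12\|\Phi^n(\rho_1)-\Phi^n(\rho_0)\|_1\ge1-\frac{340\,\gamma n\ln d}{d^2}.$$

In particular,
$$t_\varepsilon\ge\frac{(1-\varepsilon)\,d^2}{340\,\gamma\ln d}.$$

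These channels have $q=0$ and $b=d$. They fix $I/d$, so they satisfy the strongest hypotheses used in [1].

The other two dimension terms in Theorem A are also necessary.

**Proposition D.**

(a) Fix $\mu\in[0,1)$ and $\varepsilon\in(0,1)$. There are quantum operations with $d=q$, $b=0$ and $t_\varepsilon/q\to(1+\sqrt\mu)^2/(1-\mu)$ as $q\to\infty$.

(b) For $d\ge64$ and $\mu\in[\frac12,1)$ there is a channel with $q=0$, $b=1$ and $t_{1/2}\ge(\ln d)/(68\gamma)$.

A factor $\ln b$ separates Theorems A and C. I have not been able to close this gap.

## 2. Proof of Theorem B

We use Choi's inequality [12, Section 2.3]: if $S$ is positive and unital and $Y>0$, then $S(Y^{-1})\ge S(Y)^{-1}$.

For $c>0$ let $\varphi_c(x)=x/(x+c)=1-c/(x+c)$. This function is operator monotone on $[0,\infty)$. Define a positive unital map $S:M_{q+1}\to M_q$ by
$$S\begin{pmatrix}X&*\\ *&x\end{pmatrix}=T(X)+x\,(I-T(I)).$$
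Choi's inequality with $Y=(G\oplus0)+cI$ gives
$$T(\varphi_c(G))\le\varphi_c(T(G))\qquad(G\ge0).\tag{3}$$

**Proof of (1).** By continuity in $s$, we may assume that the spectral radius is strictly less than $s^2$. The usual Lyapunov matrix $G=\sum_{n\ge0}s^{-2n}T^n(I)$ then satisfies $G>0$ and $T(G)\le s^2G$.

We have no control on the condition number of $G$, so we pass to a bounded function of $G$ adapted to its spectrum. Let $g_1,\dots,g_q$ be the eigenvalues of $G$, and put
$$f(x)=\sum_{i=1}^q\frac{x}{x+sg_i}.$$
Then $0\le f(G)\le qI$. By (3) and operator monotonicity,
$$T(f(G))\le f(T(G))\le f(s^2G).$$
Every summand of $f$ is increasing. Keeping only the $i$-th one gives
$$f(g_i)-f(s^2g_i)\ge\frac1{1+s}-\frac{s}{1+s}=\frac{1-s}{1+s}.$$
Hence
$$f(G)-T(f(G))\ge\frac{1-s}{1+s}\,I.$$
Apply $T^n$ and sum over $n\ge0$. The left side telescopes to $f(G)\le qI$, which proves (1).

Conjugating by $X\mapsto M^{1/2}XM^{1/2}$ gives a more flexible form. If $T'$ is positive with spectral radius at most $s'^2<1$, and $M>0$ satisfies $T'(M)\le M$, then
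$$\sum_{n\ge0}T'^n(M)\le q\,\frac{1+s'}{1-s'}\,M.\tag{4}$$

**Proof of (2).** Put
$$y=\min\{1,\sqrt{\ell/(2q)}\},\qquad\theta_*=e^{y(1-s)},\qquad s_*=s\sqrt{\theta_*}.$$
Since $s\le e^{-(1-s)}$, we have $s_*<1$ and
$$s_*-s=\int_0^{y(1-s)/2}se^u\,du\le \tfrac12y(1-s).$$
Using $(1-y/2)^{-1}\le1+y$, we obtain
$$L:=q\,\frac{1+s_*}{1-s_*}=q\Big(\frac2{1-s_*}-1\Big)\le q\,\frac{1+s+2y}{1-s}.$$

Let $E=I-T(I)\ge0$. For $1\le\theta\le\theta_*$ define the convergent series
$$M(\theta)=\sum_{k\ge1}\theta^kT^{k-1}(E).$$
Because $\sum_{k>n}T^{k-1}(E)=T^n(I)$, we have $M(1)=I$ and $M(\theta)\ge\theta^{n+1}T^n(I)$ for all $n\ge0$. In particular $M(\theta)>0$. Also
$$\theta T(M(\theta))=M(\theta)-\theta E\le M(\theta).$$
Thus (4) applies to $\theta T$ and gives
$$\theta M'(\theta)=\sum_{k\ge1}k\theta^kT^{k-1}(E)=\sum_{j\ge0}(\theta T)^j(M(\theta))\le L\,M(\theta).$$
So $\theta^{-L}M(\theta)$ is non-increasing, and $M(\theta_*)\le\theta_*^LI$. Therefore
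$$\|T^n(I)\|\le\theta_*^{L-n-1}\le\exp\Big(y\big[(1+s)q+2yq-(n+1)(1-s)\big]\Big).$$
We have $2yq\le\sqrt{2q\ell}$. Under the hypothesis of (2), the exponent is therefore at most $-y(\sqrt{2q\ell}+\ell)\le-\ell$. ∎

*Remark.* For a substochastic matrix, ordinary concavity replaces (3). One may then take $f(x)=\sum_i\min\{x/g_i,1\}$, which gives $q/(1-s^2)$ in (1). The extra factor $(1+s)^2$, necessary by Proposition D(a), is thus a quantum effect.

## 3. Proof of Theorem A

The first lemma is an elementary variant of the estimates in [4, 7].

**Lemma 3.1.** Let $A$ be a contraction on a complex normed space, annihilated by $\prod_{i=1}^D(z-\lambda_i)$ with all $|\lambda_i|\le\mu$. Then $\|A^n\|\le\exp(2D-\gamma n/3)$.

*Proof.* Let $k=\lceil2/\gamma\rceil\le3/\gamma$ and $B=A^k$. Then $B$ is annihilated by $\prod_i(z-\nu_i)$, where $\nu_i=\lambda_i^k$ and $|\nu_i|\le\nu:=e^{-2}$. Newton interpolation gives
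$$B^l=\sum_{j=0}^{D-1}h_{l-j}(\nu_1,\dots,\nu_{j+1})\prod_{i\le j}(B-\nu_i).$$
Here $h_{l-j}$ is the complete homogeneous symmetric polynomial, a sum of $\binom lj$ monomials (zero if $j>l$). Hence
$$\|B^l\|\le\sum_{j<D}\binom lj\nu^{l-j}(1+\nu)^j\le5^{D-1}\Big(\nu+\frac{1+\nu}5\Big)^l\le e^{2D-2-l}.$$
Take $l=\lfloor n/k\rfloor\ge\gamma n/3-1$ and use $\|A^n\|\le\|B^l\|$. ∎

For a classical chain on $d$ states, the lemma gives convergence time $O((d+\ln(1/\varepsilon))/\gamma)$. This removes the factor $\log(1/\gamma)$ from [7]. It also shows that Theorem C has no classical counterpart.

Let $P$ be the projection onto $R$, and let $Q=I-P$. The following facts are standard; we include proofs to cover trace-decreasing maps.

**Lemma 3.2.**

(a) $R$ is an orthogonal sum of subspaces $R_i$, each invariant under all $K_j$ and of dimension at most $b$.

(b) $\Phi^*$ maps $QM_dQ$ into itself. Its restriction $T$ satisfies $T(Q)\le Q$ and has spectral radius at most $\mu$.

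*Proof.* (a) Assume $R\ne0$. The support of any stationary state $\rho$ is invariant, since $K_j\rho K_j^*\le\rho$. By averaging stationary states, choose $\rho$ with support $R$. Let $\Phi_R$ be the restriction of $\Phi$ to $PM_dP$. It is trace preserving, because $P-\Phi_R^*(P)\ge0$ has expectation zero in $\rho$.

Let $W\subseteq R$ be invariant, with projection $P_W$. Then $0\le\Phi_R^*(P_W)\le P$ and $P_W\Phi_R^*(P_W)P_W=P_W$. Hence $\Phi_R^*(P_W)\ge P_W$. Both sides have the same expectation in $\rho$, so they are equal. This gives $P_WK_j(P-P_W)=0$, so $R\ominus W$ is invariant too.

It follows that $R$ is an orthogonal sum of minimal invariant subspaces $R_i$. The stationary states supported in $R_i$ form a nonempty compact face of the set of all stationary states. An extreme point of this face has support $R_i$, by minimality. Thus $\dim R_i\le b$.

(b) Invariance of $R$ gives $QK_j=QK_jQ$. So $\Phi^*$ preserves $QM_dQ$, and $T(Q)\le Q$.

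The sequence $\operatorname{tr}T^n(Q)=\operatorname{tr}(Q\Phi^n(I))$ is non-increasing. Its Cesàro means tend to zero, because those of $\Phi^n(I)$ converge to a positive fixed point, which is supported in $R$. Hence $T^n(Q)\to0$, and $T^n\to0$ by positivity. The eigenvalues of $T$ are thus eigenvalues of $\Phi^*$ in the open disc, so their moduli are at most $\mu$. ∎

**Proof of Theorem A.** Let $\mathcal E(X)=PXP$. Write $\Phi^n(X)=\operatorname{tr}_{\rm env}(VXV^*)$ with $\|V\|\le1$. Then $\mathcal E\Phi^n$ has the same form with $V'=(P\otimes I)V$, and $\|V-V'\|^2=\|T^n(Q)\|$. Hence
$$\|\Phi^n-\mathcal E\Phi^n\|_\diamond\le2\|T^n(Q)\|^{1/2}.\tag{5}$$

Let $P_i$ project onto $R_i$. Then $\mathcal E$ is a sum of at most $d^2$ maps $X\mapsto P_iXP_j$, each of diamond norm at most one. The space $P_iM_dP_j$ is invariant under $\Phi$, and hence under $\Pi$.

The space $Z_{ij}=(\mathrm{id}-\Pi)(P_iM_dP_j)$ has dimension at most $b^2$, and the eigenvalues of $\Phi$ on it have modulus at most $\mu$. Apply Lemma 3.1 to $\Phi\otimes\mathrm{id}$ on $Z_{ij}\otimes M_d$ with the trace norm, using the characteristic polynomial of $\Phi|_{Z_{ij}}$. Since $\|\mathrm{id}-\Pi\|_\diamond\le2$, we get
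$$\|\Phi^{n'}(\mathrm{id}-\Pi)\mathcal E\|_\diamond\le2d^2\exp(2b^2-\gamma n'/3).\tag{6}$$

Now $\operatorname{err}(n+n')=\|\Phi^{n'}(\mathrm{id}-\Pi)\Phi^n\|_\diamond$. By (5) and (6),
$$\operatorname{err}(n+n')\le4\|T^n(Q)\|^{1/2}+2d^2\exp(2b^2-\gamma n'/3).$$

Put $s=\sqrt\mu$. By (2) with $\ell=2\Lambda$, the first term is at most $\varepsilon/2$ for
$$n=\Big\lfloor\frac{(1+s)q+4\sqrt{q\Lambda}+2\Lambda}{1-s}\Big\rfloor\le\frac{(1+s)^2q+8\sqrt{q\Lambda}+4\Lambda}{\gamma}.$$
(If $q=0$, that term vanishes.) The second term is at most $\varepsilon/2$ for
$$n'=\Big\lceil\frac{3\big(2b^2+2\ln d+\ln(4/\varepsilon)\big)}\gamma\Big\rceil\le\frac{6b^2+6\ln d+3\Lambda}\gamma.$$
Adding the two bounds proves the theorem. ∎

## 4. Proof of Theorem C

The idea is as follows. Start with a ladder of $m\approx d/3$ levels, climbed at a rate $\eta$ of order $(\ln d)/m$. It mixes in time of order $m/\eta$, but has many eigenvalues equal to $1-\eta$.

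A diagonal unitary leaves the populations unchanged and rotates the coherences. After this rotation, the $m^2$ slow modes form $m$ directed cycles of length $m$. Each cycle has total weight $(1-\eta)^m\le d^{-14}$. We cancel each cycle by a parallel path of the opposite weight, routed through the coherences of the other levels. The correction is too small to affect the mixing, yet it moves every nontrivial eigenvalue to zero.

### 4.1 Notation

Let $m$ be the largest odd integer with $m\le d/3$, and put
$$N=d-m,\qquad\eta=\frac{14\ln d}m,\qquad\omega=e^{2\pi i/m}.$$
For $d\ge400$ we have $m\ge d/4$, $N\ge2m$ and $0<\eta<1$. Write
$$e_{a,a'}=|a\rangle\langle a'|,\qquad u_a=\frac1a\sum_{i\le a}e_{i,i},\qquad w_a=\frac a{a+1},\qquad\Omega(X)=\operatorname{tr}(X)\frac Id.$$
Orthogonality refers to the Hilbert–Schmidt inner product.

### 4.2 A random unitary ladder

For $L\le d$, declare each $a<L$ a *cut* independently with probability $1/(a+1)$, and declare $L$ a cut. Let $\iota(a)$ be one plus the largest cut below $a$, with $\iota(a)=1$ if there is none. Take independent uniform signs $\xi_a$, and define
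$$W|a\rangle=\begin{cases}|a+1\rangle&\text{if }a<L\text{ is not a cut},\\ \xi_a|\iota(a)\rangle&\text{if }a\le L\text{ is a cut},\\ |a\rangle&\text{if }a>L.\end{cases}$$
This signed permutation matrix rotates each interval between consecutive cuts. Let $\Psi_L=\mathbb E\operatorname{Ad}_W$. The cuts are those of the Feller coupling for random permutations. On diagonal matrices, $\Psi_d$ is the skip-free chain of Jerison [7].

We claim that
$$\Psi_L(u_a)=u_{a+1}\quad(a<L),\qquad\Psi_L(u_a)=u_a\quad(a\ge L).\tag{7}$$
The second identity is clear. For $a<L$, the permutation maps $\{1,\dots,a\}$ onto $\{1,\dots,a+1\}\setminus\{\iota(a+1)\}$. The omitted point is uniformly distributed, because
$$\Pr(\iota(a+1)=i)=\frac1i\prod_{l=i}^aw_l=\frac1{a+1}\qquad(1\le i\le a+1).$$
This proves (7).

For distinct $a,a'\le L$, the random signs cancel all contributions in which $a$ or $a'$ is a cut. So
$$\Psi_L(e_{a,a'})=\begin{cases}w_aw_{a'}\,e_{a+1,a'+1}&\text{if }a,a'<L,\\0&\text{if }\max(a,a')=L.\end{cases}\tag{8}$$

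Let $P_-$ project onto the levels $1,\dots,N$, and let $P_+=I-P_-$. The dephasing map
$$\mathcal D(X)=P_-XP_-+P_+XP_+$$
equals $\frac12(\mathrm{id}+\operatorname{Ad}_{P_--P_+})$, so it is random unitary. Put $U=P_-+\sum_{j=1}^m\omega^je_{N+j,N+j}$, and define the random unitary channels
$$\Gamma_L=\mathcal D\circ\operatorname{Ad}_U\circ\,\Psi_L\circ\mathcal D,\qquad\Phi_0=(1-\eta)\Gamma_N+\eta\,\Gamma_d.$$

Let $g_a=u_a-u_{a+1}$ for $a<d$, and let $g_d=0$. The matrices $g_1,\dots,g_{d-1}$ form an orthogonal basis of the traceless diagonal matrices. By (7) and (8), $\Phi_0$ acts on traceless matrices as follows.

* **(i)** $\Phi_0(g_a)=g_{a+1}$ for $a\le N-2$, and $\Phi_0(g_{N-1})=\eta g_N$.
* **(ii)** $\Phi_0(g_a)=(1-\eta)g_a+\eta g_{a+1}$ for $N\le a<d$.
* **(iii)** For distinct $a,a'\le N$, we have $\Phi_0(e_{a,a'})=w_aw_{a'}e_{a+1,a'+1}$ if $a,a'<N$, and $\Phi_0(e_{a,a'})=0$ otherwise.
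* **(iv)** For distinct $a,a'>N$,
$$\Phi_0(e_{a,a'})=\omega^{a-a'}\big[(1-\eta)e_{a,a'}+\eta\,w_aw_{a'}e_{a+1,a'+1}\big],$$
where the last term is absent if $\max(a,a')=d$.
* **(v)** $\Phi_0(e_{a,a'})=0$ if exactly one of $a,a'$ is at most $N$.

### 4.3 Cycles and paths

Fix $1\le j\le m$. Let $v_{j,0}=g_{N+j-1}/\|g_{N+j-1}\|_2$. For $1\le k\le(m-1)/2$, let $j'\in\{1,\dots,m\}$ satisfy $j'\equiv j-k\pmod m$, and put
$$v_{j,k}=e_{N+j,N+j'},\qquad v_{j,-k}=v_{j,k}^*.$$
Since $m$ is odd, each $e_{a,a'}$ with distinct $a,a'>N$ occurs exactly once among the $v_{j,k}$. So the whole family $(v_{j,k})$ is orthonormal.

Let $\mathcal V_j=\operatorname{span}_k v_{j,k}$ and $\mathcal V_{m+1}=0$. By (ii) and (iv),
$$\Phi_0(v_{j,k})\in(1-\eta)\,\omega^kv_{j,k}+\mathcal V_{j+1}.$$
The matrices
$$f_{j,t}=\frac1{\sqrt m}\sum_{|k|\le(m-1)/2}\omega^{kt}v_{j,k}\qquad(t\in\mathbb Z/m\mathbb Z)$$
are Hermitian and traceless, and form an orthonormal basis of $\mathcal V_j$. They satisfy
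$$\Phi_0(f_{j,t})\in(1-\eta)f_{j,t+1}+\mathcal V_{j+1}.\tag{9}$$
These are the cycles.

For the paths, put
$$r_{j,a}=\frac{e_{a,a+j}+e_{a+j,a}}{\sqrt2}\qquad(1\le a\le N-j),$$
and set $r_{j,N-j+1}=0$. Note that $N-j\ge m$. Let $\mathcal R_j=\operatorname{span}_ar_{j,a}$. By (iii),
$$\Phi_0(r_{j,a})=w_aw_{a+j}\,r_{j,a+1}.\tag{10}$$
The $f_{j,t}$ and the nonzero $r_{j,a}$ together form an orthonormal family of traceless Hermitian matrices.

The path from $r_{j,1}$ to $r_{j,m-1}$ has total weight
$$\kappa_j=\prod_{a=1}^{m-2}w_aw_{a+j}=\frac{j+1}{(m-1)(m-1+j)}\ge d^{-2}.$$
Put $\alpha_j=\sqrt{(1-\eta)^m/\kappa_j}$. Since $(1-\eta)^m\le d^{-14}$, we have $\alpha_j\le d^{-6}$. Define the correction
$$\Delta(X)=\sum_{j=1}^m\alpha_j\Big(\operatorname{tr}(f_{j,0}X)\,r_{j,1}-\operatorname{tr}(r_{j,m-1}X)\,f_{j,0}\Big).$$

**Lemma 4.1.** $\Phi_0+\Delta$ is nilpotent on the traceless matrices.

*Proof.* Let $\mathcal F_j=\bigoplus_{i\ge j}(\mathcal V_i\oplus\mathcal R_i)$, with $\mathcal F_{m+1}=0$. By (9), (10) and orthonormality, these spaces are invariant under both $\Phi_0$ and $\Delta$.

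Drop the index $j$ from the basis vectors. The map $A$ induced by $\Phi_0+\Delta$ on $\mathcal F_j/\mathcal F_{j+1}$ is
$$Af_t=(1-\eta)f_{t+1}+\mathbf 1_{t=0}\,\alpha_jr_1,\qquad Ar_a=w_aw_{a+j}\,r_{a+1}-\mathbf 1_{a=m-1}\,\alpha_jf_0.$$
Its weighted directed graph has exactly two simple cycles:
$$f_0\to f_1\to\dots\to f_{m-1}\to f_0,\qquad f_0\to r_1\to\dots\to r_{m-1}\to f_0.$$
Both have length $m$. Their weights are $(1-\eta)^m$ and $-\alpha_j^2\kappa_j$. They share a vertex, so the expansion of the determinant over disjoint cycles gives
$$\det(I-zA)=1-z^m\big[(1-\eta)^m-\alpha_j^2\kappa_j\big]=1.$$
Thus $A$ is nilpotent.

It remains to consider the quotient of the traceless matrices by $\mathcal F_1$. There $\Delta$ induces zero. The quotient is spanned by the classes of the matrices in (i), (iii) and (v), and a power of $\Phi_0$ sends each of these into $\mathcal F_1$. So the induced map is nilpotent on this quotient as well. ∎

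### 4.4 Restoring complete positivity

Watrous [13] showed that unital channels close to $\Omega$ are random unitary. We need only the following instance, which has a short direct proof.

**Lemma 4.2.** $\Theta=\Omega+d^3\Delta$ is a random unitary channel.

*Proof.* Conjugation by $U(d)$ is irreducible on the traceless matrices. For traceless Hermitian $Y,Z$ and any $X$, Schur orthogonality for Haar measure gives
$$\int\operatorname{tr}(ZVYV^*)\,dV=0,\qquad\int\operatorname{tr}(ZVYV^*)\,VXV^*\,dV=\frac{\operatorname{tr}(YX)\,Z}{d^2-1}.$$
Define the real function
$$h(V)=\sum_{j=1}^m\alpha_j\Big(\operatorname{tr}(r_{j,1}Vf_{j,0}V^*)-\operatorname{tr}(f_{j,0}Vr_{j,m-1}V^*)\Big).$$
It has mean zero, and $|h|\le2md^{-6}\le d^{-5}$ by Cauchy–Schwarz. So $p=1+d^3(d^2-1)h$ is a probability density, and
$$\int p(V)\operatorname{Ad}_V\,dV=\Omega+d^3\Delta.$$
By Carathéodory's theorem, this integral is a finite convex combination of unitary conjugations. ∎

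Put $\delta=1/(d^3+1)$ and define
$$\Phi_1=(1-\delta)\Phi_0+\delta\Theta=(1-\delta)(\Phi_0+\Delta)+\delta\Omega,\qquad\Phi=\mu\,\mathrm{id}+\gamma\Phi_1.$$
Both are random unitary channels. By Lemma 4.1, $\Phi_1$ is nilpotent on traceless matrices. This proves part 1 of Theorem C, and shows that $\Pi=\Omega$.

### 4.5 The channel mixes slowly

Take $\rho_0=u_N$ and $\rho_1=e_{N+1,N+1}$. Regard $\Phi^n$ as the expectation of a product of $n$ independent maps, each equal to
$$\mathrm{id},\quad\Gamma_N,\quad\Gamma_d,\quad\Theta$$
with respective probabilities
$$\mu,\quad\gamma(1-\delta)(1-\eta),\quad\gamma(1-\delta)\eta,\quad\gamma\delta.$$
Let $\rho_0',\rho_1'$ be the images of the two states under this random product. Let $B$ be the number of factors $\Gamma_d$, so that $\mathbb EB\le n\gamma\eta$.

Suppose that no factor is $\Theta$. Then both states remain diagonal, and $\Gamma_L$ acts on them as $\Psi_L$. By (7), $\rho_0'=u_{\min(N+B,d)}$. Hence
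$$\operatorname{tr}(P_+\rho_0')\le B/N\le B/(2m).$$

For the other state, note that $\Psi_N$ fixes $e_{a,a}$ for $a>N$, and that $\Psi_d(e_{a,a})\ge w_ae_{a+1,a+1}$ for $a<d$. If $B<m$, this gives
$$\operatorname{tr}(P_+\rho_1')\ge\prod_{a=N+1}^{N+B}w_a=\frac{N+1}{N+1+B}\ge1-\frac Bm.$$
The bound $\operatorname{tr}(P_+\rho_1')\ge1-B/m$ is trivial if $B\ge m$.

If some factor is $\Theta$, we use only $\operatorname{tr}(P_+(\rho_1'-\rho_0'))\ge-1$. This event has probability at most $n\gamma\delta$. Taking expectations,
$$\tfrac12\|\Phi^n(\rho_1-\rho_0)\|_1\ge\operatorname{tr}\big(P_+\Phi^n(\rho_1-\rho_0)\big)\ge1-\frac{3n\gamma\eta}{2m}-2n\gamma\delta.$$
Since $m\ge d/4$, we have $3\eta/(2m)\le336(\ln d)/d^2$. Also $2\delta\le4(\ln d)/d^2$. This proves part 2.

Finally, $\Pi(\rho_1-\rho_0)=0$, so $\operatorname{err}(n)\ge\frac12\|\Phi^n(\rho_1-\rho_0)\|_1$. The bound on $t_\varepsilon$ follows. ∎

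## 5. Proof of Proposition D

**(a)** We use Pták's extremal contraction [11]. Put
$$s=\sqrt\mu,\qquad\beta(z)=\frac{z+s}{1+sz},\qquad v=\beta'(1)=\frac{1-s}{1+s}.$$
Let $P_q$ project the Hardy space $H^2$ onto the polynomials of degree less than $q$. On these polynomials define $Kx=P_q(\beta x)$. Then $K$ is a triangular contraction with diagonal entries $s$, and $K^nx=P_q(\beta^nx)$. For $\Phi(X)=KXK^*$, all eigenvalues equal $\mu$. So $\Pi=0$ and $\operatorname{err}(n)=\|K^n\|^2$.

Let $\mathcal N=z\,\frac{d}{dz}$ and $x_k=k^{-1/2}(1+z+\dots+z^{k-1})$. Since $|\beta|=1$ on the unit circle,
$$\|(\mathcal N-nv)(\beta^nx_k)\|\le na_k+k,\qquad a_k:=\|(z\beta'/\beta-v)\,x_k\|_{L^2}.$$
The function $z\beta'/\beta$ is continuous on the circle and equals $v$ at $z=1$. Also $|x_k|^2$ is the Fejér kernel. Hence $a_k\to0$.

Fix $0<c<1$, and take $n=\lfloor(1-c)q/v\rfloor$ and $k=\lfloor\sqrt q\rfloor$. On monomials of degree at least $q$ we have $\mathcal N-nv\ge cq$. Therefore
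$$\|(I-P_q)(\beta^nx_k)\|\le\frac{na_k+k}{cq}\to0\qquad(q\to\infty).$$
As $\|\beta^nx_k\|=1$, we get $\|K^n\|\to1$. Since $c$ was arbitrary,
$$\liminf_{q\to\infty}\frac{t_\varepsilon}q\ge\frac1v=\frac{(1+\sqrt\mu)^2}{1-\mu}.$$
Theorem A gives the matching upper limit.

**(b)** Let $J=\lceil16\ln d\rceil$. There are diagonal sign matrices $Z_1,\dots,Z_J$ with
$$\Big|\frac1J\sum_i(Z_i)_{aa}(Z_i)_{a'a'}\Big|\le\frac12\qquad(a\ne a').$$
Indeed, for random signs Hoeffding's inequality shows that each of the $\binom d2$ conditions fails with probability at most $2e^{-J/8}\le2/d^2$. Put
$$\Phi=(1-2\gamma)\,\mathrm{id}+\frac{2\gamma}J\sum_i\operatorname{Ad}_{Z_i}.$$
Diagonal matrices are fixed. Each off-diagonal matrix unit is an eigenvector with eigenvalue in $[1-3\gamma,1-\gamma]\subseteq[-\mu,\mu]$. So $q=0$, $b=1$, and $\Pi$ takes the diagonal part.

Let $\psi$ be the uniform superposition, so that $\Pi(|\psi\rangle\langle\psi|)=I/d$. Put $k=(\ln d)/17$. The images of $\psi$ under products of at most $k$ of the $Z_i$ span a subspace of dimension at most
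$$\sum_{i\le k}\binom Ji\le64^ke^{J/64}\le2\sqrt d.$$
By Markov's inequality, $\Phi^n(|\psi\rangle\langle\psi|)$ has weight at least $1-2\gamma n/k$ on this subspace. The state $I/d$ has weight at most $2/\sqrt d\le1/4$ on it. Hence
$$\operatorname{err}(n)\ge\frac32-\frac{68\gamma n}{\ln d},$$
which proves (b). ∎

## 6. Two consequences

**Corollary 6.1 (worst case).** Let $\tau(q,b,\mu)$ be the supremum of $t_{1/2}$ over quantum operations on $\mathbb C^{q+b}$ with parameters $q,b,\mu$. There are absolute constants $c,C>0$ such that for all $q\ge0$, $b\ge400$ and $\mu\in[0,1)$,
$$c\,\frac{q+b^2/\ln b}{1-\mu}\le\tau(q,b,\mu)\le C\,\frac{q+b^2}{1-\mu}.$$

*Proof.* The upper bound is Theorem A. For the lower bound, consider the classical chain on $q$ states that advances with probability $\gamma$ at each step and is killed on leaving the last state. Its eigenvalues equal $\mu$. Started in the first state, it survives $n$ steps with probability at least $1-n\gamma/q$.

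Take the direct sum of this chain (omitted if $q=0$) with the channel of Theorem C on $M_b$, and send all remaining matrix entries to zero. The resulting operation has $t_{1/2}\ge\max\{q/(2\gamma),\,b^2/(680\gamma\ln b)\}$. ∎

**Corollary 6.2 (continuous time).** Let $\mathcal L$ be a Lindblad generator on $M_d$ whose eigenvalues are purely imaginary or have real part at most $-g<0$. Define $q$ and $b$ from its stationary states, and let $\Pi$ be the spectral projection for its purely imaginary eigenvalues, including zero. Then $\|e^{t\mathcal L}(\mathrm{id}-\Pi)\|_\diamond\le\varepsilon$ for
$$t\ge\frac{4q+8\sqrt{q\Lambda}+6b^2+6\ln d+7\Lambda}{g}.$$
Conversely, for $d\ge400$ there is a unital Lindblad generator, with simple eigenvalue $0$ and all other eigenvalues equal to $-g$, that needs time at least $(1-\varepsilon)d^2/(340\,g\ln d)$.

*Proof.* For small $h>0$, the channel $e^{h\mathcal L}$ has the same stationary states as $\mathcal L$. Apply Theorem A to it with $\mu=e^{-hg}$, multiply by $h$, and let $h\to0$.

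For the converse, take $\mathcal L=g(\Phi_1-\mathrm{id})$ with $\Phi_1$ from Section 4.4. Apply part 2 of Theorem C with $\gamma=gt/n$, and let $n\to\infty$. ∎
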